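# A Direct Construction of the Rational Loop Group Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Terng and Uhlenbeck that the group of rational loops satisfying the $U(n)$-reality condition acts globally on the rapidly decaying solutions of the $u(n)$-hierarchy, with simple elements acting by Bäcklund transformations. All rational loops are treated at once. The factorization is one square linear system, which is invertible by Liouville's theorem. Rapid decay follows from one monotonicity formula and the constancy of a winding number. We use neither scattering theory, nor a generator theorem for the loop group, nor asymptotic integration of linear systems. The same argument gives the local action for the $sl(n,\mathbb C)$-hierarchy.

**Table of Contents**

1. Introduction
2. The flows and their Lax pairs
3. Factorization of rational loops
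4. Rapid decay
5. The global action for the $u(n)$-hierarchy
6. The local action for the $sl(n,\mathbb C)$-hierarchy

## 1. Introduction

Bäcklund's construction of one surface of curvature $-1$ from another is, analytically, a way to pass between solutions of the sine-Gordon equation by integrating ordinary differential equations. The dressing method of Zakharov and Shabat [ZS] does the same for many equations with Lax pairs. The method is algebraic, and the new solution may have poles or may grow at infinity. For an evolution equation on the line, one wants to know when neither happens.

Uhlenbeck [U] organized such transformations, for harmonic maps, into an action of a group of rational loops. Terng and Uhlenbeck [TU2] carried this over to the ZS-AKNS flows, and their main theorem settles the question for the $u(n)$-hierarchy. Let $G_-^m$ be the group of rational matrix functions $g$ with $g(\infty)=I$ and $g(\bar\lambda)^*g(\lambda)=I$. Let $u(x,t)$ be a solution that is in the Schwartz class in $x$, and $E(x,t,\lambda)$ the trivialization of its Lax pair. The theorem ([TU2], Theorems 5.4, 5.9 and 5.12) says:

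1. For every $g\in G_-^m$ and every $(x,t)$, there is a unique factorization $gE=\tilde Eh$ with $\tilde E$ holomorphic and $h\in G_-^m$.
2. $\tilde E$ is the trivialization of a solution $\tilde u$ of the same flow.
3. $\tilde u$ is again in the Schwartz class.
4. $g*u=\tilde u$ is a group action, and linear fractional loops act by Bäcklund transformations.

The proof in [TU2] rests on three results established elsewhere. The generator theorem of [U] reduces everything to linear fractional loops. The scattering theory of Beals and Coifman [BC] supplies the wave functions used for (2). Statement (3) is imported from [TU1, Theorem 6.6], whose proof is described in [TU2] as technical and is omitted there. Another route to decay, for Darboux matrices of degree one, compares the exponential rates of the Beals–Coifman solutions (see L. Zhou [Zl]).

The proof given here needs none of these results. For (1), we clear the denominator of $g$ and observe that the coefficients of $h$ must solve a square linear system. The reality condition shows that this system has no kernel. For (2), formal power series are enough. For (3), let $a\lambda+u$ be the $x$-part of the Lax pair, and set
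$$F(x)=\int_{\mathbb R}\langle a,h^{-1}h_\lambda\rangle\,d\lambda,\qquad y(x)=\tfrac12\int_{\mathbb R}|[h,a]|^2\,d\lambda .$$
We show that
$$F_x=y+O(|u|),\qquad F=\text{constant}+O(y)\quad\text{for large }x.$$
The first relation comes from differentiating the gauge equation in $\lambda$. The constant in the second is a combination of winding numbers. Together they force $y$, and hence $\tilde u-u$, to decay faster than any power of $x$.

Several ingredients have a history. Linear systems for polynomial Darboux matrices go back to Neugebauer and Meinel [NM] (see the survey [Ci]). Sakhnovich [Sa] treats loops of higher degree by transfer matrix functions. Our use of the reality condition is a finite-dimensional form of the vanishing lemma [Zx], and is close to the factorization argument in [PS, Chapter 8]. Formal wave functions are standard (cf. [DS]), and Proposition 3.2 and the proof of the group law are those of [TU2]. The function $F$ is a component of the moment map studied by Atiyah and Pressley [AP]; on linear fractional loops it is a height function on a Grassmannian. The estimate $F=\text{constant}+O(y)$ plays the role of Łojasiewicz's gradient inequality. What appears to be new is the use of $F$ and the winding number to prove (3) for an arbitrary rational loop.

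The flows depend on two commuting matrices $a$ and $b$. We assume that $b$ is a polynomial in $a$, which is automatic when $a$ has distinct eigenvalues. This is the hypothesis of [TU2, Proposition 2.11], on which the original proof depends, although it is not repeated in Section 5 of that paper. Example 5.3 shows that the theorem is false for every other $b$.

Section 2 defines the flows. Sections 3 and 4 prove the factorization and the decay, and Section 5 deduces the theorem. In Section 6 we drop the reality condition and obtain the local action.

## 2. The flows and their Lax pairs

Fix a diagonal matrix $a\in u(n)$, written in blocks as $a=\bigoplus_s i\alpha_sI$ with distinct real $\alpha_s$. Fix $b\in u(n)$ that is a polynomial in $a$. Every matrix splits into its block diagonal and off-diagonal parts, $X=X^{\rm diag}+X^{\rm off}$. These parts are orthogonal for the inner product $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}(X^*Y)$, whose norm we write $|X|$.

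A block diagonal matrix commutes with $a$ and $b$, and its product with an off-diagonal matrix is off-diagonal. The map $X\mapsto[X,a]$ is invertible on off-diagonal matrices. Let $\mathcal U_a^\perp$ be the space of off-diagonal elements of $u(n)$. For a function or formal series in $\lambda$, put $f^\dagger(\lambda)=f(\bar\lambda)^*$.

**2.1 Definition.** Let $u(x)$ be a smooth $\mathcal U_a^\perp$-valued function on an interval, and $A=a\lambda+u$. A *formal wave function* of $u$ is a formal series $m=I+m_1(x)\lambda^{-1}+m_2(x)\lambda^{-2}+\cdots$ such that
$$m_x=mA-\lambda am .$$

**2.2 Proposition.** *Formal wave functions exist. The series*
$$Q(u)=m^{-1}bm=b+Q_1\lambda^{-1}+Q_2\lambda^{-2}+\cdots$$
*does not depend on the choice of $m$. It satisfies $Q_x=[Q,A]$ and $Q^\dagger=-Q$.*

PROOF. The equation for $m$ reads $(m_k)_x=[m_{k+1},a]+m_ku$, with $m_0=I$. Its off-diagonal part determines $m_{k+1}^{\rm off}$ from $m_k$. Its block diagonal part, $(m_k^{\rm diag})_x=(m_k^{\rm off}u)^{\rm diag}$, determines $m_k^{\rm diag}$ up to a constant. So $m$ exists.

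If $\hat m$ is another solution, then $c=\hat mm^{-1}$ satisfies $(c_k)_x=[c_{k+1},a]$, with $c_0=I$. When $c_k$ is block diagonal, both sides must vanish. By induction every $c_k$ is block diagonal. So $c$ commutes with $b$, and $\hat m^{-1}b\hat m=m^{-1}bm$.

Differentiation gives $Q_x=[Q,A]$. Finally, $(m^\dagger)^{-1}$ is also a formal wave function, so $Q=m^\dagger b(m^\dagger)^{-1}=-Q^\dagger$. ∎

In [TU2], $Q$ is defined by the same formula, with $m$ the asymptotic expansion of the Beals–Coifman reduced wave function. That expansion is one particular formal wave function, so the flows below are the flows of [TU2].

**2.3 Definition.** Let $u:\mathbb R^2\to\mathcal U_a^\perp$ be smooth, with $u(\cdot,t)$ in the Schwartz class for each $t$.

- For $j\ge1$, let $B=(\lambda^jQ(u))_+$ be the polynomial part of $\lambda^jQ(u)$, and put $\Omega=\mathbb C$.
- For $j=-1$, let $B=\lambda^{-1}W$ and $\Omega=\mathbb C\setminus\{0\}$. Here $W$ is the solution of $W_x=[W,u]$ that tends to $b$ as $x\to-\infty$, and we require it to be smooth in $(x,t)$. Equivalently, $W=\phi^{-1}b\phi$, where $\phi_x=\phi u$ and $\phi\to I$ as $x\to-\infty$.

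The *$j$-th flow* is the equation
$$A_t-B_x=[A,B].\tag{2.1}$$
It reduces to $u_t=[Q_{j+1},a]$ for $j\geq 1$, and to $u_t=[a,W]$ for $j=-1$. We write $\mathcal M_{a,b,j}$ for its set of solutions.

Equation (2.1) is the compatibility condition for
$$E_x=EA,\qquad E_t=EB,\qquad E(0,0,\lambda)=I.$$
The solution $E$ is the *trivialization* of $u$. It is holomorphic in $\lambda\in\Omega$. Since $A^\dagger=-A$ and $B^\dagger=-B$, it satisfies $EE^\dagger=I$.

## 3. Factorization of rational loops

Let $G_+$ be the group of holomorphic maps $f:\Omega\to GL(n,\mathbb C)$ with $ff^\dagger=I$. Let $G_-^m$ be the group of rational matrix functions $g$ with $gg^\dagger=I$ and $g(\infty)=I$. An element of $G_-^m$ is unitary for real $\lambda$, so it has no poles on $\mathbb R\cup\{\infty\}$.

**3.1 Theorem.** *Let $g\in G_-^m$, and let $q$ be a monic scalar polynomial without real zeros such that $qg$ is a polynomial. For each $f\in G_+$ there is a unique factorization*
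$$gf=\tilde fh,\qquad \tilde f\in G_+,\quad h\in G_-^m .$$
*Moreover, $qh$ is a polynomial. If $f$ depends smoothly on parameters, so do $\tilde f$ and $h$.*

PROOF. Let $d=\deg q$, and let $\mathcal P$ be the space of matrix polynomials of degree less than $d$. The polynomial $P=qg$ is monic of degree $d$, and $P^{-1}=g^\dagger/q$ has no real poles. For a matrix polynomial $X$, put
$$s_X=Xf^{-1}P^{-1}.$$
Let $R_X$ be the sum of the principal parts of $s_X$ at the poles of $P^{-1}$, and define
$$L(X)=R_XP=Xf^{-1}-(s_X-R_X)P .$$
The first expression shows that $L(X)$ is rational, is $O(\lambda^{d-1})$ at infinity, and can have finite poles only where $P^{-1}$ does. The second shows that it has no poles there. So $L$ is a linear map into $\mathcal P$, and $L(X)=0$ exactly when $s_X$ is holomorphic on $\Omega$.

Suppose that $\deg X\le d$ and $L(X)=0$, and put $w=X/q$. Then $s_X=w(gf)^{-1}$, so
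$$ww^\dagger=s_Xs_X^\dagger .\tag{3.1}$$
The left side is rational with no poles on $\mathbb R\cup\{\infty\}$, and the right side has no poles elsewhere. Both are therefore equal to the constant $w(\infty)w(\infty)^*$.

If $X\in\mathcal P$, this constant is zero, so $w=0$ on $\mathbb R$ and $X=0$. Thus $L|_{\mathcal P}$ is injective, and hence invertible. It follows that
$$X=\lambda^dI-(L|_{\mathcal P})^{-1}L(\lambda^dI)$$
is a monic solution of $L(X)=0$. For this $X$ the constant in (3.1) is $I$. Hence $h=X/q$ lies in $G_-^m$, $\tilde f=s_X^{-1}$ lies in $G_+$, and $gf=\tilde fh$.

The map $L$ involves only finitely many Taylor coefficients of $f^{-1}$ at fixed points. So $X$ depends smoothly on parameters. So does $s_X$, by Cauchy's formula near the poles of $P^{-1}$.

If $\hat f\hat h$ is another factorization, then $\hat hh^{-1}=\hat f^{-1}\tilde f$ has no poles on the Riemann sphere. It therefore equals its value $I$ at infinity. ∎

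For $z\in\mathbb C\setminus\mathbb R$ and a Hermitian projection $\pi$, the loop
$$g_{z,\pi}(\lambda)=\pi+\frac{\lambda-z}{\lambda-\bar z}\,(I-\pi)\in G_-^m$$
is called a *simple element*.

**3.2 Proposition.** *If $g=g_{z,\pi}$ and $V$ is the image of $\pi$, then $h=g_{z,\tilde\pi}$, where $\tilde\pi$ is the Hermitian projection onto $f(z)^*V=f(\bar z)^{-1}V$.*

PROOF. The loop $g_{z,\pi}fg_{z,\tilde\pi}^{-1}$ satisfies the reality condition. In $\Omega$ it has at most simple poles at $\bar z$ and $z$. The residues are multiples of $(I-\pi)f(\bar z)\tilde\pi$ and $\pi f(z)(I-\tilde\pi)$, and both vanish. ∎

## 4. Rapid decay

This section concerns only the variable $x$. Fix a monic polynomial $q$ without real zeros. Let $\mathcal R$ be the finite-dimensional space of functions $X/q$, where $X$ is a matrix polynomial with $\deg X\le\deg q$. Give it the norm $\|w\|=\sup_{\lambda\in\mathbb R}|w(\lambda)|$. Since $\mathcal R$ is finite-dimensional and $w_\lambda=O(\lambda^{-2})$,
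$$\int_{\mathbb R}|w_\lambda|\,d\lambda\le C\|w\|\qquad(w\in\mathcal R).\tag{4.1}$$
For $w\in\mathcal R$, we write $w_1$ for the coefficient of $\lambda^{-1}$ at infinity.

**4.1 Theorem.** *Let $u:\mathbb R\to\mathcal U_a^\perp$ be in the Schwartz class, and $A=a\lambda+u$. Let $h:\mathbb R\to\mathcal R$ be a smooth map with values in $G_-^m$ such that*
$$h_x=hA-\tilde Ah,\qquad\text{where }\ \tilde A=A+[h_1,a].\tag{4.2}$$
*Then $h^{\rm off}$ and $h_x$ are Schwartz maps from $\mathbb R$ to $\mathcal R$. In particular, $[h_1,a]$ is in the Schwartz class.*

PROOF. Replacing $(a,u(x),h(x))$ by $(-a,-u(-x),h(-x))$ preserves the hypotheses, so it suffices to consider $x\to+\infty$. Below $\lambda$ is real, and constants are independent of $x$ and $\lambda$.

Write $h=k+r$, with $k=h^{\rm diag}$ and $r=h^{\rm off}$. Then (4.2) becomes
$$h_x=\lambda[r,a]-[r_1,a]\,h+[h,u].\tag{4.3}$$
Since $h$ is unitary, it is bounded in $\mathcal R$. By (4.3), so is $h_x$. Define
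$$F(x)=\int_{\mathbb R}\langle a,h^*h_\lambda\rangle\,d\lambda,\qquad y(x)=\tfrac12\int_{\mathbb R}|[h,a]|^2\,d\lambda .$$
By (4.1), $F$ is bounded. The function $y$ is the value at $r$ of a positive definite quadratic form on the off-diagonal elements of $\mathcal R$ that vanish at infinity. Hence $\|r\|^2\le Cy$, and $y$ is a Lipschitz function of $x$.

*Step 1: monotonicity.* Since $A_\lambda=\tilde A_\lambda=a$, equation (4.2) gives
$$h_{\lambda x}=h_\lambda A-\tilde Ah_\lambda+[h,a],\qquad (h^{-1})_x=h^{-1}\tilde A-Ah^{-1}.$$
So $\omega=h^{-1}h_\lambda=h^*h_\lambda$ satisfies
$$\omega_x=[\omega,\,a\lambda+u]+a-h^{-1}ah .$$
We have $\langle a,[\omega,a]\rangle=0$. Because $|h^{-1}ah|=|a|$, we also have
$$\langle a,\,a-h^{-1}ah\rangle=\tfrac12|a-h^{-1}ah|^2=\tfrac12|[h,a]|^2 .$$
Pair the equation for $\omega$ with $a$, integrate in $\lambda$, and use (4.1). The result is
$$F_x=y+O(|u|).\tag{4.4}$$
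Since $F$ is bounded and $u$ is integrable, $T(x)=\int_x^\infty y$ is finite. Since $y$ is nonnegative and Lipschitz,
$$y(x)^2\le C\,T(x).\tag{4.5}$$
In particular, $y\to0$ as $x\to\infty$.

*Step 2: the winding number.* The block diagonal part of $h^*h=I$ is
$$k^*k=I-(r^*r)^{\rm diag}=I+O(y).$$
So there is an $x_0$ such that, for $x\ge x_0$, the matrix $k$ is invertible for all $\lambda\in\mathbb R\cup\{\infty\}$, and $k^*=k^{-1}+O(y)$. The terms $k^*r_\lambda$ and $r^*k_\lambda$ are off-diagonal, and hence orthogonal to $a$. Using (4.1), we get
$$F=\int_{\mathbb R}\langle a,\,k^*k_\lambda+r^*r_\lambda\rangle\,d\lambda=\int_{\mathbb R}\langle a,k^{-1}k_\lambda\rangle\,d\lambda+O(y).$$
If $k_s$ are the blocks of $k$, then $\langle a,k^{-1}k_\lambda\rangle=\sum_s\alpha_s\,\partial_\lambda\arg\det k_s$. So the last integral is $2\pi\sum_s\alpha_sN_s$, where $N_s$ is the winding number of the closed curve $\det k_s:\mathbb R\cup\{\infty\}\to\mathbb C\setminus\{0\}$. By continuity, $N_s$ does not depend on $x\ge x_0$. Thus there is a constant $c$ such that
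$$F=c+O(y)\qquad(x\ge x_0).\tag{4.6}$$

*Step 3: decay.* Put $\eta(x)=\int_x^\infty|u|$, which decays faster than any power of $x$. By (4.6), $F\to c$. Integrate (4.4) from $x$ to $\infty$, and use (4.6) again:
$$T\le c-F+C\eta\le C_0(y+\eta)\qquad(x\ge x_0).$$
Since $y=-T_x$, this says that $T_x+T/C_0\le\eta$. Hence
$$T(x)\le e^{-(x-x_0)/C_0}\,T(x_0)+\int_{x_0}^xe^{-(x-\xi)/C_0}\,\eta(\xi)\,d\xi .$$
So $T$ decays faster than any power of $x$. By (4.5), so do $y$ and $r$.

Finally, suppose that the $x$-derivatives of $r$ of order at most $p$ decay rapidly and those of $h$ are bounded. Differentiate (4.3) $p$ times. Each term on the right contains a derivative of $u$, or a derivative of $r$ of order at most $p$. So $\partial_x^{p+1}h$ decays rapidly, and so does its off-diagonal part $\partial_x^{p+1}r$. Induction on $p$ completes the proof. ∎

## 5. The global action for the $u(n)$-hierarchy

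**5.1 Theorem** ([TU2]). *Let $j\ge1$ or $j=-1$. Let $u\in\mathcal M_{a,b,j}$ have trivialization $E$, and let $g\in G_-^m$. Then:*

(i) *At every $(x,t)\in\mathbb R^2$ there is a unique factorization $gE=\tilde Eh$ with $\tilde E\in G_+$ and $h\in G_-^m$. Both factors are smooth in $(x,t)$, and $\tilde E(0,0)=I$.*

(ii) *The function $\tilde u=u+[h_1,a]$ belongs to $\mathcal M_{a,b,j}$, and $\tilde E$ is its trivialization.*

(iii) *The rule $g*u=\tilde u$ defines an action of $G_-^m$ on $\mathcal M_{a,b,j}$.*

PROOF. Statement (i) is Theorem 3.1. At the origin the factorization is $g=I\cdot g$.

For (ii), define
$$\tilde A=\tilde E^{-1}\tilde E_x=hAh^{-1}-h_xh^{-1},\qquad \tilde B=\tilde E^{-1}\tilde E_t=hBh^{-1}-h_th^{-1}.$$
The first expression for each shows that it is holomorphic on $\Omega$, and that the pair satisfies (2.1). The second shows that each is rational. Note that $h$ and $h^{-1}$ are regular on $\mathbb R\cup\{\infty\}$, and that $h_x$ and $h_t$ are regular there and vanish at infinity.

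Thus $\tilde A$ is a polynomial, and expansion at infinity gives $\tilde A=a\lambda+\tilde u$. The matrix $\tilde u$ is off-diagonal. It is skew-Hermitian because $\tilde E\in G_+$. Equation (4.2) holds for each $t$, so $\tilde u(\cdot,t)$ is in the Schwartz class by Theorem 4.1. It remains to show that $\tilde B$ is the matrix that Definition 2.3 assigns to $\tilde u$.

Suppose $j\ge1$, and let $m$ be a formal wave function of $u$. By (4.2),
$$(mh^{-1})_x=mh^{-1}\tilde A-\lambda a\,mh^{-1}.$$
So $mh^{-1}$ is a formal wave function of $\tilde u$, and $Q(\tilde u)=hQ(u)h^{-1}$. Now $\tilde B$ is a polynomial, and at infinity it equals $\lambda^jhQ(u)h^{-1}+O(\lambda^{-1})$. Hence $\tilde B=(\lambda^jQ(\tilde u))_+$.

Suppose $j=-1$, and put $U=h|_{\lambda=0}$. Then $\tilde B$ vanishes at infinity and has at most a simple pole at $0$. So $\tilde B=\lambda^{-1}\tilde W$, with $\tilde W=UWU^{-1}$. Equation (4.2) at $\lambda=0$ gives $\tilde W_x=[\tilde W,\tilde u]$. As $x\to-\infty$, Theorem 4.1 gives $[U,b]=[U^{\rm off},b]\to0$. Since $U$ is unitary and $W\to b$, it follows that $\tilde W\to b$. This proves (ii).

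For (iii), let $g'\in G_-^m$ and factor $g'\tilde E=\hat Eh'$. Then $(g'g)E=\hat E\,(h'h)$. By uniqueness and (ii), $\hat E$ is the trivialization of both $g'*(g*u)$ and $(g'g)*u$, so these solutions agree. Clearly $I*u=u$. ∎

For simple elements this gives the Darboux and Bäcklund transformations.

**5.2 Corollary.** *Let $u\in\mathcal M_{a,b,j}$, $z\in\mathbb C\setminus\mathbb R$, and let $\pi$ be the Hermitian projection onto $V$. Let $\tilde\pi(x,t)$ be the Hermitian projection onto $E(x,t,z)^*V$. Then*
$$g_{z,\pi}*u=u+(z-\bar z)[\tilde\pi,a],$$
*and this solution has trivialization $g_{z,\pi}Eg_{z,\tilde\pi}^{-1}$. Moreover, $\tilde\pi$ is the unique solution on $\mathbb R^2$ of*
$$\begin{cases}\tilde\pi_x=\tilde\pi A(z)(I-\tilde\pi)-(I-\tilde\pi)A(\bar z)\tilde\pi,\\ \tilde\pi_t=\tilde\pi B(z)(I-\tilde\pi)-(I-\tilde\pi)B(\bar z)\tilde\pi,\\ \tilde\pi(0,0)=\pi .\end{cases}\tag{5.1}$$

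PROOF. By Proposition 3.2, $h=g_{z,\tilde\pi}$, so $h_1=(\bar z-z)(I-\tilde\pi)$. This gives the first two assertions.

Differentiating $(I-\tilde\pi)E(\bar z)^{-1}\pi=0$ gives $\tilde\pi_x\tilde\pi=-(I-\tilde\pi)A(\bar z)\tilde\pi$. Add this equation to its adjoint, and use $\tilde\pi_x=\tilde\pi_x\tilde\pi+\tilde\pi\tilde\pi_x$ and $A(\bar z)^*=-A(z)$. The result is the first equation of (5.1). The second is obtained in the same way. Uniqueness is that for ordinary differential equations. ∎

If $B=\sum_lB_l\lambda^l$, the right side of the second equation of (5.1) equals $\sum_l[\tilde\pi,B_l]\,(z+(\bar z-z)\tilde\pi)^l$, and likewise for $A$. So (5.1) is the Bäcklund system of [TU2].

**5.3 Example.** The hypothesis on $b$ is necessary. The flows can be defined for any $b\in u(n)$ commuting with $a$, by requiring $Q_k\to0$ as $x\to-\infty$ for $k\geq1$. Suppose that such a $b$ is not a polynomial in $a$. Then some eigenvector of $a$ is not an eigenvector of $b$. Let $\pi$ be the Hermitian projection onto its span, and apply $g=g_{z,\pi}$ to $u=0$, for which $E=e^{a\lambda x+b\lambda^jt}$.

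The image of $\tilde\pi$ stays in one eigenspace of $a$, so $\tilde u=0$. But at the origin
$$\tilde B=b\lambda^j+(z-\bar z)[\pi,b]\lambda^{j-1}+\cdots\quad(j\ge1),\qquad \tilde B=\lambda^{-1}g(0)\,b\,g(0)^{-1}\quad(j=-1).$$
Neither is $b\lambda^j$. So $\tilde E$ is not the trivialization of $\tilde u$.

The function $\tilde u$ can even fail to solve the flow. Take
$$j=1,\quad u=0,\quad z=i,\quad a=\operatorname{diag}(i,i,-2i),\quad b=\operatorname{diag}(i,-i,0),\quad V=\mathbb C\,(1,1,1)^t .$$
Then $\tilde B=b\lambda+v$, where $v=2i[\tilde\pi,b]$, and $\tilde u_t=v_x+[\tilde u,v]$. Comparing (2.1) with $Q_x=[Q,\tilde A]$ shows that $K=v-Q_1(\tilde u)$ is block diagonal and independent of $x$. So $\tilde u_t$ differs from the value prescribed by the flow by $[\tilde u,K]$.

At $t=0$ the image of $\tilde\pi$ is spanned by $(e^{-x},e^{-x},e^{2x})^t$. Hence $K=\lim_{x\to-\infty}v=2(e_{12}-e_{21})$, where $e_{kl}$ are the matrix units. At the origin $\tilde u_{23}=2$, so the $(1,3)$ entry of $[\tilde u,K]$ is $-4$.

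## 6. The local action for the $sl(n,\mathbb C)$-hierarchy

Now let $a$ be any complex diagonal matrix, $b$ a polynomial in $a$, and $j\ge1$. Let $u$ be a smooth complex off-diagonal function defined near $(0,0)$. Proposition 2.2 still holds, apart from $Q^\dagger=-Q$. So the $j$-th flow (2.1) and the trivialization are defined as before.

**6.1 Theorem.** *The group of all rational matrix functions $g$ with $g(\infty)=I$ acts on germs at $(0,0)$ of solutions of the $j$-th flow. The action is $g*u=u+[h_1,a]$, where $gE=\tilde Eh$ is the unique factorization with $\tilde E$ entire and invertible, $h$ rational, and $h(\infty)=I$.*

PROOF. Choose a monic scalar polynomial $q$ such that $P=qg$ is a polynomial. Define $L$ as in the proof of Theorem 3.1, with $f=E(x,t)$. At the origin $f=I$, and $L|_{\mathcal P}$ is the identity. So $L|_{\mathcal P}$ is invertible near the origin. This gives a monic $X$ of degree $\deg q$, smooth in $(x,t)$, for which $s_X$ is entire.

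The rational function $\det X/\det P=\det s_X\,\det E$ is entire and equals $1$ at infinity, so it is identically $1$. Hence $\tilde E=s_X^{-1}$ is entire, and $gE=\tilde Eh$ with $h=X/q$. Uniqueness follows from Liouville's theorem as before. In the proof of Theorem 5.1 for $j\ge1$, the identification of $\tilde A$ and $\tilde B$ and the proof of the group law use neither reality nor decay, so they apply unchanged. ∎

**6.2 Remark.** Let $\pi$ be any projection, and let $g=\pi+\frac{\lambda-z_2}{\lambda-z_1}(I-\pi)$ with $z_1\ne z_2$. The residue computation of Proposition 3.2 shows that $h$ has the same form, with $\pi$ replaced by the projection $\tilde\pi$ onto $E(z_1)^{-1}\operatorname{Im}\pi$ along $E(z_2)^{-1}\operatorname{Ker}\pi$. So
$$g*u=u+(z_1-z_2)[a,\tilde\pi].$$
This is the local transformation of [TU2, Theorem 4.3]. That theorem assumes a reduced wave function that is meromorphic in $\lambda$. Here a formal one suffices, and it always exists.
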